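\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{{\rm H}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pt}{\partial_t}
\newcommand{\ptt}{\partial_{tt}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Well-posedness with time-dependent memory kernels]
{A short proof of well-posedness in viscoelasticity\\
with time-dependent memory kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

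\begin{abstract}
We deal with the equation of aging viscoelasticity
$$
\ptt u-\Delta u-\int_0^\infty\mu_t(s)\Delta[u(t)-u(t-s)]\dd s+f(u)=g,
$$
whose global well-posedness is due to Conti, Danese, Giorgi and Pata.
We give a short proof of their full result. Existence, uniqueness, continuity in time
and Lipschitz dependence on the data are all deduced from one weighted inequality for a scalar
equation. No compactness argument, regularization of the data, or estimate in a
weaker or stronger phase space is required.
The proof also covers kernels that are neither continuous nor monotone in $s$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $A=-\Delta$ be the Dirichlet Laplacian on a smooth bounded domain $\Omega\subset\R^3$.
Given $\tau\in\R$, we study for $t>\tau$ the equation
\begin{equation}
\label{EQ}
\ptt u+Au+\int_0^\infty\mu_t(s)A\eta^t(s)\dd s+f(u)=g,
\end{equation}
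where the {\it past history} $\eta$ of the displacement $u$ is given by
\begin{equation}
\label{REP}
\eta^t(s)=
\begin{cases}
u(t)-u(t-s), & s\leq t-\tau,\\
\eta_\tau(s-t+\tau)+u(t)-u_\tau, & s>t-\tau,
\end{cases}
\end{equation}
and the initial conditions are
\begin{equation}
\label{IC}
u(\tau)=u_\tau,\qquad \pt u(\tau)=v_\tau,\qquad \eta^\tau=\eta_\tau.
\end{equation}
When the kernel $\mu_t$ is independent of $t$, this is the equation of viscoelasticity
in the history formulation of Dafermos \cite{DAF1,DAF2}. The present model was introduced
by Conti, Danese, Giorgi and Pata \cite{CDGP} to account for the aging of the material.
Their main result says that \eqref{EQ}-\eqref{IC} is globally well posed in a family of
energy spaces $\HH_t$, for nonlinearities of critical (cubic) growth.
It is the starting point of the later works on global and exponential attractors
\cite{CDP,LY}, which quote it from \cite{CDGP}.
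We know of no proof other than the original one.

Two obstacles have to be faced. The space containing $\eta^t$ changes with $t$, and
the velocity of a weak solution is not an admissible test function.
In \cite{CDGP}, the first is overcome by an integral inequality for $\eta$,
whose proof involves the generator of the translation semigroup, a cut-off of the kernel,
and a density argument. Solutions are then constructed by a Galerkin scheme,
with compactness arguments and an identification of the limit of the memory term.
Because of the second obstacle, uniqueness is proved in a weaker phase space. Continuity in time
and the Lipschitz estimate in $\HH_t$ come last, through bounds in a
stronger phase space and one more approximation.

Our aim is to show that these steps can be dispensed with.
The argument rests on three observations.

\smallskip
\noindent
$\bullet$ If the past is labeled by the instant $r=t-s$ instead of the delay $s$,
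the assumptions on the kernel imply that $\e^{-\omega t}\mu_t(t-r)$ is nonincreasing in $t$
for all large $\omega$. For each fixed $r$, the estimate of the history is then an
integration by parts against a monotone function.

\smallskip
\noindent
$\bullet$ Once $g-f(u)$ is regarded as a given force, the problem splits along the eigenfunctions of $A$.
Each mode can be multiplied by its own velocity, and the sum of the resulting inequalities
is an energy inequality valid for {\it every} weak solution. The same sum shows that
the eigenfunction expansion converges uniformly in time.

\smallskip
\noindent
$\bullet$ The exponent $\omega$ is free. Three choices of it give the a priori bound,
a contraction on the whole time-interval, and the Lipschitz dependence on the data.

\smallskip
The individual tools are classical. The notion of solution, and the idea of estimating the history
in integral rather than differential form, belong to \cite{CDGP}; our Lemma~\ref{KEY} is a scalar
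weighted counterpart of \cite[Theorem 5.1]{CDGP}.
Quadratic memory functionals for scalar Volterra equations, including those not of convolution type,
were used by Levin \cite{LEV}, and nonconvolution kernels in viscoelasticity
already appear in \cite{DAF1}. For convolution kernels, it is standard to reduce the linear equation
to scalar ones by spectral decomposition (see e.g.\ \cite{PRU}), and to treat the semilinear one
by a fixed point (see e.g.\ \cite{CS}). Exponential weights in contraction arguments go back to
Bielecki \cite{BIE}, and weighted $L^2$-norms are used systematically for nonautonomous problems in \cite{PTWW}.
What we add is the way these tools are combined, which needs no derivative of $\eta$ and
retains only two properties of the kernel.

\subsection*{Outline of the paper}
Sections 2 and 3 describe the kernel and the phase spaces, and Section 4 contains the statements.
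The scalar inequality is proved in Section 5 and applied to the linear problem in Section 6.
The nonlinear problem is solved in Sections 7 and 8. No result of \cite{CDGP} is used.

\subsection*{Notation}
We write $\R^+=(0,\infty)$ and
$$\h=L^2(\Omega),\qquad \h^1=H_0^1(\Omega),\qquad \h^{-1}=H^{-1}(\Omega).$$
The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $\h$, the former also denoting the duality
between $\h^{-1}$ and $\h^1$, while $\la u,v\ra_1=\la\nabla u,\nabla v\ra$ and $\|u\|_1=\|\nabla u\|$.
We fix an orthonormal basis $\{w_j\}$ of $\h$ with $Aw_j=\lambda_jw_j$ and
$0<\lambda_1\leq\lambda_2\leq\cdots$, so that
$$\|u\|_1^2=\sum_j\lambda_j\la u,w_j\ra^2,\qquad
\|u\|_{-1}^2=\sum_j\lambda_j^{-1}\la u,w_j\ra^2.$$
A {\it dot} is a derivative in time, and a {\it prime} on the kernel is a derivative in $s$.

\section{The Memory Kernel}

\subsection{The original assumptions}
In \cite{CDGP}, the nonnegative kernel $\mu_t(s)$ is defined on $\R\times\R^+$ and is subject to four conditions.

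\smallskip
\begin{itemize}
\item[{\bf (M1)}] Each $\mu_t(\cdot)$ is nonincreasing, summable on $\R^+$, and absolutely continuous
on its compact subintervals.
\smallskip
\item[{\bf (M2)}] Given $\tau\in\R$, we have $\mu_t(s)\leq K_\tau(t)\mu_\tau(s)$ for all $t\geq\tau$ and $s>0$,
with $K_\tau$ summable on bounded subintervals of $[\tau,\infty)$.
\smallskip
\item[{\bf (M3)}] For a.e.\ $s>0$, the derivative $\dot\mu_t(s)$ exists at all $t\in\R$, and both
$\mu$ and $\dot\mu$ are essentially bounded on compact subsets of $\R\times\R^+$.
\smallskip
\item[{\bf (M4)}] For all $t\in\R$ and a.e.\ $s>0$, we have $\dot\mu_t(s)+\mu'_t(s)\leq M(t)\mu_t(s)$,
with $M(\cdot)\geq0$ bounded on bounded intervals.
\end{itemize}

\subsection{Weaker assumptions}
Let $T>\tau$ be fixed. We will only need $\mu:[\tau,T]\times\R^+\to[0,\infty)$ to be a Borel function
with the following two properties.

\smallskip
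\begin{itemize}
\item[{\bf (K1)}] The mass $\kappa(t)=\int_0^\infty\mu_t(s)\dd s$ belongs to $L^1(\tau,T)$.
\smallskip
\item[{\bf (K2)}] There is a constant $M\geq0$ such that, for all $\tau\leq a\leq b\leq T$ and $s>0$,
$$\mu_b(s+b-a)\leq\e^{M(b-a)}\mu_a(s).$$
\end{itemize}

\begin{lemma}
\label{KERNEL}
Conditions {\bf (M1)}-{\bf (M4)} imply {\bf (K1)}-{\bf (K2)} on every interval $[\tau,T]$, with
$M=\sup_{t\in[\tau,T]}M(t)$.
\end{lemma}

\begin{proof}
Let $J=[\alpha,\beta]\subset\R^+$. A function that is differentiable at every point of an interval, with summable
derivative, is absolutely continuous \cite[Theorem 7.21]{RUD}.
Thus, by {\bf (M3)}, the maps $t\mapsto\mu_t(s)$ have a common Lipschitz constant on $[\tau,T]$ for a.e.\ $s\in J$,
hence for all $s\in J$ by the continuity in $s$. It follows that $\mu$ is jointly continuous, and
{\bf (K1)} holds since $\kappa(t)\leq K_\tau(t)\kappa(\tau)$.

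Next, $\mu'$ is summable on $[\tau,T]\times J$, because $\int_J|\mu_t'(s)|\dd s\leq\mu_t(\alpha)$.
So the function $\nu(t,s)=\e^{-Mt}\mu_t(s)$ is locally absolutely continuous in each variable, with locally summable
partial derivatives. These are then its distributional derivatives, and {\bf (M4)} reads
$$\pt\nu+\partial_s\nu\leq0\quad\text{in }(\tau,T)\times\R^+.$$
The mollifications of $\nu$ inherit this inequality, so they are nonincreasing in the direction $(1,1)$,
and they converge to $\nu$ locally uniformly. This gives $\nu(b,s+b-a)\leq\nu(a,s)$
for $\tau<a\leq b<T$, and the endpoints are included by continuity.
\end{proof}

\subsection{Two examples}
Conditions {\bf (K1)}-{\bf (K2)} can often be read off directly.

\smallskip
\noindent
$\bullet$ The rescaled kernel of \cite{CDGP} is $\mu_t(s)=[\eps(t)]^{-2}\mu_*(s/\eps(t))$,
with $\eps\in\C^1(\R)$ positive and nonincreasing. For any nonincreasing summable $\mu_*\geq0$, smooth or not,
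$\kappa$ is a multiple of $1/\eps$ and
$$\mu_b(s+b-a)\leq[\eps(a)/\eps(b)]^2\mu_a(s).$$
Hence {\bf (K2)} holds with $M=\max_{[\tau,T]}(-2\dot\eps/\eps)$.

\smallskip
\noindent
$\bullet$ Let $\mu_t$ be the characteristic function of $(0,\ell(t))$, with $\ell\in\C^1(\R)$ positive and
$\dot\ell\leq1$. Then $\kappa=\ell$, and {\bf (K2)} holds with $M=0$.
This kernel violates {\bf (M1)}, and also {\bf (M2)} if $\ell$ increases somewhere.

\section{The Phase Spaces}

\noindent
For $t\in[\tau,T]$, we set
$$\M_t=L^2_{\mu_t}(\R^+;\h^1)\qquad\text{and}\qquad\HH_t=\h^1\times\h\times\M_t,$$
with
$$\|(u,v,\eta)\|^2_{\HH_t}=\|u\|_1^2+\|v\|^2+\int_0^\infty\mu_t(s)\|\eta(s)\|_1^2\dd s.$$
It is convenient to prolong $u$ into the past by $u(r)=u_\tau-\eta_\tau(\tau-r)$ for $r<\tau$.
Then \eqref{REP} becomes
\begin{equation}
\label{REP2}
\eta^t(s)=u(t)-u(t-s),\quad s>0.
\end{equation}
By {\bf (K2)}, changing $\eta_\tau$ on a $\mu_\tau$-null set affects $\eta^t$ only on a $\mu_t$-null set.

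\section{Statement of the Theorems}

\noindent
As in \cite{CDGP}, we take $g\in\h$ and $f\in\C^1(\R)$ such that $f(0)=0$,
\begin{equation}
\label{GROW}
|f'(x)|\leq c(1+x^2)
\end{equation}
for some $c\geq0$, and
\begin{equation}
\label{DISS}
\liminf_{|x|\to\infty}\frac{f(x)}{x}>-\lambda_1.
\end{equation}
The notion of solution is also the same.

\begin{definition}
\label{SOL}
Let $z_\tau=(u_\tau,v_\tau,\eta_\tau)\in\HH_\tau$. We call $z(t)=(u(t),\pt u(t),\eta^t)$
a {\it solution} on $[\tau,T]$ with datum $z_\tau$ when $z(t)\in\HH_t$ for a.e.\ $t$ and
\begin{itemize}
\item[(i)] $u\in L^\infty(\tau,T;\h^1)$, $\pt u\in L^\infty(\tau,T;\h)$ and $\ptt u\in L^1(\tau,T;\h^{-1})$;
\item[(ii)] $u(\tau)=u_\tau$ and $\pt u(\tau)=v_\tau$;
\item[(iii)] $\eta$ is given by \eqref{REP};
\item[(iv)] for each $\varphi\in\h^1$ and a.e.\ $t\in[\tau,T]$,
$$\la\ptt u(t),\varphi\ra+\la u(t),\varphi\ra_1+\int_0^\infty\mu_t(s)\la\eta^t(s),\varphi\ra_1\dd s
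=\la g-f(u(t)),\varphi\ra.$$
\end{itemize}
\end{definition}

Here $u$ is identified with its representative in $\C([\tau,T],\h)\cap\C^1([\tau,T],\h^{-1})$, which exists by (i).

\begin{theorem}
\label{MAIN1}
Assume {\bf (K1)}-{\bf (K2)}. Then every $z_\tau\in\HH_\tau$ is the datum of exactly one solution $z$ on $[\tau,T]$.
This solution satisfies
$$u\in\C([\tau,T],\h^1)\cap\C^1([\tau,T],\h)$$
and, for all $t\in[\tau,T]$,
$$z(t)\in\HH_t\qquad\text{with}\qquad\|z(t)\|_{\HH_t}\leq C.$$
Apart from $\Omega,f,g$ and $M$, the constant $C$ depends only on $T-\tau$ and on a bound for $\|z_\tau\|_{\HH_\tau}$.
\end{theorem}

\begin{theorem}
\label{MAIN2}
Assume {\bf (K1)}-{\bf (K2)}. Any two solutions $z_1,z_2$ on $[\tau,T]$ satisfy
$$\|z_1(t)-z_2(t)\|_{\HH_t}\leq C\|z_1(\tau)-z_2(\tau)\|_{\HH_\tau},\quad\forall t\in[\tau,T].$$
Apart from $\Omega,f,g$ and $M$, the constant $C$ depends only on $T-\tau$ and on a bound for the $\HH_\tau$-norms of the two data.
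\end{theorem}

In view of Lemma~\ref{KERNEL}, these statements contain Theorems 4.5 and 4.6 of \cite{CDGP}.

\begin{remark}
By \eqref{REP2}, the restriction of a solution to $[t_0,T]$ is a solution with datum $z(t_0)$.
Uniqueness then shows that the maps $z_\tau\mapsto z(t)$ form a process on the spaces $\HH_t$.
\end{remark}

After a translation in time, we may and do assume from now on that $\tau=0$.

\section{A Scalar Inequality}

\noindent
Let $p\in\C([0,T])$ and $\xi_0\in L^2_{\mu_0}(\R^+)$ be real-valued.
As in Section 3, we put $p(r)=p(0)-\xi_0(-r)$ for $r<0$, and $\xi^t(s)=p(t)-p(t-s)$. We define
$$B_p(t)=\int_0^\infty\mu_t(s)\xi^t(s)\dd s\qquad\text{and}\qquad
N_p(t)=\int_0^\infty\mu_t(s)|\xi^t(s)|^2\dd s.$$
We have $|\xi^t(s)|\leq2\max_{[0,t]}|p|$ for $s\leq t$, and the same bound with the extra term
$|\xi_0(s-t)|$ for $s>t$. Since $\mu_t(s+t)\leq\e^{Mt}\mu_0(s)$, the Cauchy-Schwarz inequality yields
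\begin{equation}
\label{ABS}
\int_0^\infty\mu_t(s)|\xi^t(s)|\dd s\leq2\kappa(t)\max_{[0,t]}|p|+\sqrt{\kappa(t)\e^{Mt}N_p(0)}
\end{equation}
whenever $\kappa(t)<\infty$. The right-hand side is summable on $(0,T)$ by {\bf (K1)}. In particular, $B_p\in L^1(0,T)$.

\begin{lemma}
\label{KEY}
If $p\in\C^1([0,T])$, then for all $\omega\geq M$ and $t\in[0,T]$
$$\e^{-\omega t}N_p(t)\leq N_p(0)+2\int_0^t\e^{-\omega y}\dot p(y)B_p(y)\dd y.$$
\end{lemma}

\begin{proof}
For $y\in[0,t]$ and $r<y$, let
$$m(y,r)=\e^{-\omega y}\mu_y(y-r)\qquad\text{and}\qquad q(y,r)=|p(y)-p(r)|^2.$$
As functions of $y$, the first is nonincreasing by {\bf (K2)}, and the second is nonnegative and of class $\C^1$.
By \eqref{ABS}, the product $m\,\partial_yq$ is summable on the set $\{0<y<t,\ r<y\}$.

Fix $r<t$, and take $a\in[0,t]$ with $a>r$. Integrating by parts in the Riemann-Stieltjes sense,
\begin{equation}
\label{PARTS}
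(mq)(t,r)-(mq)(a,r)-\int_a^t(m\,\partial_yq)(y,r)\dd y=\int_a^tq(y,r)\,{\rm d}_ym(y,r)\leq0.
\end{equation}
If $r<0$, we choose $a=0$. If $r\geq0$, we let $a\downarrow r$. In this case $q(r,r)=0$, so that
the monotonicity of $m$ gives, for a.e.\ $r$,
$$(mq)(a,r)\leq\int_r^a|m\,\partial_yq|(y,r)\dd y\to0.$$
Integrating \eqref{PARTS} over $r\in(-\infty,t)$ and using Fubini's theorem, we obtain
$$\int_{-\infty}^t(mq)(t,r)\dd r\leq\int_{-\infty}^0(mq)(0,r)\dd r
+\int_0^t\!\!\int_{-\infty}^y(m\,\partial_yq)(y,r)\dd r\dd y.$$
This is the claimed inequality, written in the variable $r$.
\end{proof}

\section{The Linear Problem}

\subsection{A single mode}
Given $\lambda>0$, $p_0,v_0\in\R$, $\xi_0\in L^2_{\mu_0}(\R^+)$ and $\gamma\in L^2(0,T)$, consider the problem
\begin{equation}
\label{MODE}
\ddot p+\lambda p+\lambda B_p=\gamma,\qquad p(0)=p_0,\qquad\dot p(0)=v_0.
\end{equation}

\begin{lemma}
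\label{ONE}
Problem \eqref{MODE} has a unique solution $p\in W^{2,1}(0,T)$. For all $\omega\geq M$ and $t\in[0,T]$,
its energy $E=\lambda p^2+\dot p^2+\lambda N_p$ satisfies
\begin{equation}
\label{EMODE}
\e^{-\omega t}E(t)+\omega\int_0^t\e^{-\omega y}\big[\lambda p^2+\dot p^2\big]\dd y
\leq E(0)+2\int_0^t\e^{-\omega y}\gamma\dot p\dd y.
\end{equation}
\end{lemma}

\begin{proof}
The solutions are the fixed points in $\C([0,T])$ of the map
$$\Gamma p(t)=p_0+tv_0+\int_0^t(t-y)\big[\gamma-\lambda p-\lambda B_p\big](y)\dd y.$$
Applying \eqref{ABS} to a difference, for which $\xi_0=0$, we get
$$|\Gamma p(t)-\Gamma\tilde p(t)|\leq\int_0^tk(y)\max_{[0,y]}|p-\tilde p|\dd y,
\qquad k=\lambda T(1+2\kappa)\in L^1(0,T).$$
By induction, $\Gamma^n$ has Lipschitz constant at most $\|k\|_{L^1}^n/n!$, so $\Gamma$ has exactly one fixed point.
Now multiply \eqref{MODE} by $2\e^{-\omega y}\dot p$, integrate on $(0,t)$, and add
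$\lambda$ times the inequality of Lemma~\ref{KEY}. The terms containing $B_p$ cancel, and \eqref{EMODE} remains.
\end{proof}

\subsection{Summing the modes}
For $\gamma\in L^2(0,T;\h)$, we turn to the equation
\begin{equation}
\label{LIN}
\ptt u+Au+\int_0^\infty\mu_t(s)A\eta^t(s)\dd s=\gamma.
\end{equation}
Its solutions are understood as in Definition~\ref{SOL}, with $\gamma$ in place of $g-f(u)$.

\begin{proposition}
\label{LINEAR}
For every datum $z_0\in\HH_0$, equation \eqref{LIN} has a unique solution $z$.
Moreover, $u\in\C([0,T],\h^1)\cap\C^1([0,T],\h)$ and, for all $t\in[0,T]$ and $\omega\geq M$, we have $z(t)\in\HH_t$ and
\begin{equation}
\label{ENERGY}
\e^{-\omega t}\|z(t)\|^2_{\HH_t}+\omega\int_0^t\e^{-\omega y}\big[\|u\|_1^2+\|\pt u\|^2\big]\dd y
\leq\|z_0\|^2_{\HH_0}+2\int_0^t\e^{-\omega y}\la\gamma,\pt u\ra\dd y.
\end{equation}
\end{proposition}

\begin{proof}
Let $p_j$ be the solution to \eqref{MODE} with $\lambda=\lambda_j$, forcing term $\gamma_j=\la\gamma,w_j\ra$, and
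data given by the components of $z_0$ along $w_j$. Call $E_j$ its energy.
If $z$ is any solution to \eqref{LIN}, the choice $\varphi=w_j$ shows that $\la u,w_j\ra\in W^{2,1}(0,T)$ solves
the same scalar problem. Therefore
\begin{equation}
\label{SERIES}
u(t)=\sum_jp_j(t)w_j,
\end{equation}
which proves uniqueness.

Conversely, let us define $u$ by \eqref{SERIES}. Taking $\omega=M+1$ in \eqref{EMODE} and using
$2\gamma_j\dot p_j\leq\gamma_j^2+\dot p_j^2$, we find
$$\sum_j\sup_{[0,T]}E_j\leq\e^{(M+1)T}\sum_j\Big[E_j(0)+\int_0^T\gamma_j^2\dd y\Big]
=\e^{(M+1)T}\Big[\|z_0\|^2_{\HH_0}+\int_0^T\|\gamma\|^2\dd y\Big]<\infty.$$
By orthogonality, the series \eqref{SERIES} converges in $\C([0,T],\h^1)\cap\C^1([0,T],\h)$, and its sum takes the
prescribed initial values. With $\eta$ given by \eqref{REP}, Parseval's identity and Tonelli's theorem yield
$$\|z(t)\|^2_{\HH_t}=\sum_jE_j(t)<\infty,\quad\forall t\in[0,T].$$
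Thus \eqref{ENERGY} is the sum over $j$ of the inequalities \eqref{EMODE}.

It remains to check the equation. From \eqref{MODE} and $B_{p_j}^2\leq\kappa N_{p_j}$,
$$\lambda_j^{-1}\ddot p_j^2\leq2\lambda_1^{-1}\gamma_j^2+2(1+\kappa)E_j.$$
Hence $\sum_j\ddot p_jw_j$ converges in $L^2(0,T;\h^{-1})$, necessarily to $\ptt u$.
For a.e.\ $t$, the weak form of \eqref{LIN} holds for all $\varphi=w_j$, and each of its terms is continuous in $\varphi\in\h^1$,
the memory term being bounded by $\sqrt{\kappa(t)}\,\|z(t)\|_{\HH_t}\|\varphi\|_1$. So it holds for all $\varphi\in\h^1$.
\end{proof}

\section{Existence and Regularity}

\subsection{The nonlinearity}
By \eqref{GROW}, H\"older's inequality and the embedding $\h^1\subset L^6(\Omega)$, for every $R\geq0$ there is $L_R>0$ such that
\begin{equation}
\label{LIP}
\|f(u)-f(v)\|\leq L_R\|u-v\|_1\quad\text{whenever }\|u\|_1,\|v\|_1\leq R.
\end{equation}
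Let $F(x)=\int_0^xf(y)\dd y$. By \eqref{DISS}, there is $\theta\in(0,1/2)$ such that
$2F(x)+(1-2\theta)\lambda_1x^2$ is bounded below. Also,
$2|\la g,u\ra|\leq\theta\|u\|_1^2+\|g\|^2/(\theta\lambda_1)$. Consequently, for suitable constants $c_0,c_1$, the potential
$$V(u)=2\int_\Omega F(u)\dd x-2\la g,u\ra+c_0$$
fulfills
\begin{equation}
\label{POT}
-(1-\theta)\|u\|_1^2\leq V(u)\leq c_1\big(1+\|u\|_1^4\big).
\end{equation}
Finally, if $u\in\C([0,T],\h^1)\cap\C^1([0,T],\h)$, then
\begin{equation}
\label{CHAIN}
\frac{\rm d}{{\rm d}t}V(u)=2\la f(u)-g,\pt u\ra.
\end{equation}
To see this, set $\delta=u(t+\eps)-u(t)$ and divide by $\eps$ the identity
$$V(u(t+\eps))-V(u(t))=2\int_0^1\la f(u(t)+y\delta)-g,\delta\ra\dd y.$$
As $\eps\to0$, we have $\delta\to0$ in $\h^1$ and $\delta/\eps\to\pt u(t)$ in $\h$, and \eqref{LIP} allows us to pass to the limit.

\subsection{The a priori bound}
The next lemma applies to an arbitrary solution of the nonlinear problem.

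\begin{lemma}
\label{BOUND}
Every solution $z$ on $[0,T]$ with datum $z_0$ has the regularity stated in Theorem~\ref{MAIN1}, and
$$\theta\|z(t)\|^2_{\HH_t}\leq\e^{Mt}\big[\|z_0\|^2_{\HH_0}+V(u_0)\big],\quad\forall t\in[0,T].$$
\end{lemma}

\begin{proof}
By \eqref{LIP}, the function $\gamma=g-f(u)$ belongs to $L^\infty(0,T;\h)$, and $z$ solves \eqref{LIN} with this $\gamma$.
Proposition~\ref{LINEAR} gives the regularity, along with \eqref{ENERGY}. We take $\omega=M$ and integrate
the last term by parts by means of \eqref{CHAIN}. This leads to
\begin{align*}
\e^{-Mt}\big[\|z(t)\|^2_{\HH_t}+V(u(t))\big]&+M\int_0^t\e^{-My}\big[\|u\|_1^2+V(u)+\|\pt u\|^2\big]\dd y\\
&\leq\|z_0\|^2_{\HH_0}+V(u_0).
\end{align*}
By \eqref{POT}, the integral is nonnegative and the first bracket is at least $\theta\|z(t)\|^2_{\HH_t}$.
\end{proof}

\subsection{Construction of a solution}
Given $z_0\in\HH_0$, define $R\geq0$ by
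$$\theta R^2=\e^{MT}\big[\|z_0\|^2_{\HH_0}+V(u_0)\big],$$
and note that $\|u_0\|_1\leq R$ by \eqref{POT}. Let $\Pi$ be the nearest-point projection of $\h^1$ onto its closed ball
of radius $R+1$ about zero. Since $\Pi$ is nonexpansive, $f\circ\Pi:\h^1\to\h$ is bounded and globally Lipschitz, with constant $L=L_{R+1}$.
Fix $\omega>\max\{M,L\}$, and endow $X=L^2(0,T;\h^1)$ with the equivalent norm
$$\|v\|_X^2=\int_0^T\e^{-\omega y}\|v(y)\|_1^2\dd y.$$
For $v\in X$, let $Sv\in X$ be the first component of the solution to \eqref{LIN} with datum $z_0$ and $\gamma=g-f(\Pi v)$.
If $v_1,v_2\in X$, then $\bar u=Sv_1-Sv_2$ corresponds to the null datum and to a force $\bar\gamma$ with
$\|\bar\gamma\|\leq L\|v_1-v_2\|_1$. Therefore
$$2\la\bar\gamma,\pt\bar u\ra\leq\frac{L^2}{\omega}\|v_1-v_2\|_1^2+\omega\|\pt\bar u\|^2,$$
and \eqref{ENERGY} at $t=T$ gives
$$\|Sv_1-Sv_2\|_X\leq\frac L\omega\|v_1-v_2\|_X.$$
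Thus $S$ has a fixed point $u$, which lies in $\C([0,T],\h^1)$ and solves our problem with $f(\Pi u)$ in place of $f(u)$.

Suppose that $\|u(t)\|_1$ reaches the value $R+1$, for the first time at $t_*\in(0,T]$.
Then $\Pi u=u$ on $[0,t_*]$, and Lemma~\ref{BOUND} applied on this interval gives $\|u(t_*)\|_1\leq R$, a contradiction.
Hence $\Pi u=u$ on $[0,T]$, and we have found a solution to \eqref{EQ}-\eqref{IC}.

\section{Uniqueness and Continuous Dependence}

\begin{proof}[Proof of Theorem \ref{MAIN2}]
By Lemma~\ref{BOUND} and \eqref{POT}, both $\|u_1(t)\|_1$ and $\|u_2(t)\|_1$ are bounded on $[0,T]$ by some $R$
depending only on the quantities listed in the statement.
The difference $\bar z=z_1-z_2$ solves \eqref{LIN} with $\gamma=f(u_2)-f(u_1)$, and by \eqref{LIP}
$$2\la\gamma,\pt\bar u\ra\leq L_R\big[\|\bar u\|_1^2+\|\pt\bar u\|^2\big].$$
For $\omega=\max\{M,L_R\}$, the integral on the right of \eqref{ENERGY} is absorbed by the one on the left. We conclude that
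$$\|\bar z(t)\|^2_{\HH_t}\leq\e^{\omega t}\|\bar z(0)\|^2_{\HH_0},\quad\forall t\in[0,T],$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN1}]
A solution was constructed in Section 7, and it is unique by Theorem~\ref{MAIN2}.
Its regularity and the bound on $\|z(t)\|_{\HH_t}$ follow from Lemma~\ref{BOUND} and \eqref{POT}.
\end{proof}

\end{document}
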